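# Nonlinear stability of a static pseudo-spherically symmetric wormhole with isotropic pressure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cataldo, Liempi and Rodríguez showed that a pseudo-spherical wormhole can be sustained by isotropic pressure, with negative energy density and positive pressure at the throat. We prove that their zero-tidal-force solution is nonlinearly asymptotically stable for every barotropic equation of state with $dp/d\rho>0$. The perturbations are small, compactly supported and irrotational, and they need have no symmetry. The perturbed spacetimes are causally geodesically complete to the future, keep a traversable throat and the signs $\rho<0<p$, and converge to the static wormhole. The sign condition is sharp, since the linearized problem is ill posed for $dp/d\rho<0$.

## I. Introduction

A traversable wormhole of general relativity is usually obtained by choosing a static metric and reading off its source, following Morris and Thorne [1]. Such a solution can serve as a tunnel only if it also survives being disturbed.

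Lobo and Mimoso [2] replaced the spheres of the Morris-Thorne ansatz by hyperbolic planes. Cataldo, Liempi and Rodríguez [3] found a second class of such wormholes and showed that in both classes $\rho<0<p_r$ at the throat. They also constructed examples with isotropic pressure, among them

$$ds^2=-dt^2+\frac{dr^2}{(r/r_0)^2-1}+r^2d\Sigma^2,\qquad \kappa p=-\frac{\kappa\rho}{3}=\frac1{r_0^2},\tag{1}$$

where $d\Sigma^2$ is the metric of the unit hyperbolic plane. This metric belongs to the Lobo-Mimoso class.

The signs at the throat explain why we study (1). Suppose a barotropic wormhole obeys $p=\omega\rho$, or has $\rho,p\to0$ at infinity, as the isotropic Morris-Thorne examples of Ref. [3] do. The mean value theorem then gives $dp/d\rho<0$ somewhere. In (1) the density and pressure are constant, so the metric leaves $dp/d\rho$ free.

The simplest ghost scalar wormholes are unstable [4]. Linear stability has been obtained in other models for restricted perturbations: spherical and axial ones [5], spherical ones [6], and radial motions of a hyperbolic thin shell [7]. The metric (1) is isometric to the open Einstein static universe, and the linear modes of Einstein static universes are well studied [8,9]. Nonlinear stability theorems for fluid cosmologies, such as Refs. [10,11], use the expansion of the background, which is absent here. We know of no earlier proof that a static wormhole of Einstein gravity is nonlinearly stable without symmetry.

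In this paper we give such a proof for (1). The closest analytic work is that of Dai and Wang [12] on scalar waves on hyperbolic space, and we follow them in combining rotations with local energy estimates. Their estimates do not cover gravitational waves, whose spectral density on $\mathbb H^3$ does not vanish at the lowest frequency. The local decay bound is then only $t^{-1/2}$, as for one-dimensional Klein-Gordon equations [13]. We handle this with a normal form in the sense of Shatah [14] and a damped gauge related to that of Lindblom and Szilágyi [15].

Section II states the result and writes the field equations. Section III treats $dp/d\rho<0$. Section IV contains the linear estimates for $dp/d\rho>0$, and Sec. V the nonlinear argument. We conclude in Sec. VI.

## II. Field equations for the perturbed wormhole

Put $\kappa=8\pi G=1$, $r_0=1$ and $r=\cosh l$. Then (1) becomes

$$\bar g=-dt^2+\gamma,\qquad \gamma=dl^2+\cosh^2l\,d\Sigma^2,$$

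where $\gamma$ is the metric of $\mathbb H^3$ and the throat is $l=0$.

Let $p(\rho)$ be any smooth equation of state with $p(-3)=1$, and put $c^2=p'(-3)\neq0$. A cosmological constant is counted as part of $\rho$ and $p$. For example, $p=\rho+4$ describes a massless ghost scalar with cosmological constant $-2$.

An irrotational flow has a potential $\varphi$. Its enthalpy $\mu=(-g^{\alpha\beta}\partial_\alpha\varphi\,\partial_\beta\varphi)^{1/2}$ determines $\rho$ and $p$ through $dp/d\mu=(\rho+p)/\mu$, with $\rho=-3$ at $\mu=1$. The field equations are

$$R_{\alpha\beta}=A\,\partial_\alpha\varphi\,\partial_\beta\varphi+Bg_{\alpha\beta},\qquad \nabla_g^\alpha(A\,\partial_\alpha\varphi)=0,\tag{2}$$

with $A=(\rho+p)/\mu^2$ and $B=(\rho-p)/2$. The wormhole is the solution $g=\bar g$, $\varphi=t$. At $\mu=1$ we have $A=B=-2$, $A'=-2\sigma$ and $B'=-\sigma$, where $\sigma=c^{-2}-1$.

We write $\nabla$ for the connection of $\gamma$, and $\partial=(\partial_t,\nabla)$. The symbol $\partial^{\le j}f$ collects all derivatives of order at most $j$. Tensors are measured with $dt^2+\gamma$, and $\|\cdot\|$ is the norm of $L^2(\mathbb H^3)$.

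Let $\chi$ be the distance from a fixed point $o$ of the throat, and $\langle\chi\rangle=(1+\chi^2)^{1/2}$. The Lie derivatives along the three rotations about $o$ are denoted by $\Omega$, and a product of $|I|$ of them by $\Omega^I$. They commute with $\partial$.

Initial data consist of a metric $\gamma_0$, a second fundamental form $K_0$, the potential $\varphi_0$ and its normal derivative $\varphi_1$. We take them smooth, satisfying the Einstein constraints, and equal to $(\gamma,0,0,1)$ outside a compact set. Their size is

$$\varepsilon=\sum_{j+|I|\le n}\big\|\langle\chi\rangle^4\nabla^j\Omega^I(\gamma_0-\gamma,K_0,\varphi_0,\varphi_1-1)\big\|.$$

Such data are abundant. For instance, take $K_0=0$, $\varphi_0=0$ and any small compactly supported perturbation $\gamma_0$ of $\gamma$. The only remaining constraint is $R(\gamma_0)=2\rho(\varphi_1)$, which determines $\varphi_1$.

**Theorem.** *Let $c^2>0$. There are $n$, $\varepsilon_0>0$ and $C$, independent of the support of the data, such that for $\varepsilon\le\varepsilon_0$ Eqs. (2) have a smooth solution with these data on $[0,\infty)\times\mathbb H^3$. The perturbation $u=(\varphi-t,\,g-\bar g)$ satisfies*

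$$|\partial^{\le2}u|\le C\varepsilon e^{-\chi},\qquad \int_0^\infty\sup_x|\partial^{\le2}u|^4dt\le C\varepsilon^4,\qquad \lim_{t\to\infty}\sup_x|\partial^{\le2}u|=0.\tag{3}$$

*The spacetime is future causally geodesically complete, and $\rho<0<p$ everywhere. Every slice of constant $t$ contains a strictly stable minimal surface close to $l=0$, which observers can cross in both directions.*

*If $c^2<0$, the linearized equations have finite-energy solutions with arbitrarily large exponential growth rates.*

To fix the gauge, write $\varphi=t+\psi$ and $g=\bar g+h$, and define

$$a=\tfrac12h_{00},\qquad y_i=h_{0i},\qquad k_{ij}=h_{ij}-h_{00}\gamma_{ij}.$$

Let $V_\alpha=g_{\alpha\beta}g^{\mu\nu}(\Gamma-\bar\Gamma)^\beta_{\mu\nu}$. Our gauge condition is

$$W:=V+4\psi\,dt-y=0.\tag{4}$$

We solve the reduced system obtained by adding $-\nabla^g_{(\alpha}W_{\beta)}$ and $AW^\alpha\partial_\alpha\varphi$ to the left sides of (2). For $c^2>0$ it is a quasilinear wave system with diagonal principal part, given by $g$ for $h$ and by the acoustic metric for $\psi$. It is therefore locally well posed, and the perturbation stays compactly supported on each slice [16].

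At $t=0$ we take unit lapse and zero shift, and choose $\partial_th_{0\alpha}$ so that $W=0$. The constraints give $\partial_tW=0$ there. By the Bianchi identity $W$ obeys a homogeneous linear wave equation, so $W=0$ throughout and (2) holds.

To first order, $\mu-1$ equals $\eta=\psi_t+a$, and $\delta R_{\alpha\beta}=\frac12\Delta_Lh_{\alpha\beta}+\partial_{(\alpha}V_{\beta)}$, where $\Delta_L$ is the Lichnerowicz operator of $\bar g$. The linear part of the reduced system is thus

$$\Delta_Lh+4h+2\partial_{(\alpha}y_{\beta)}=-2\sigma\eta\,(dt^2+\gamma),\qquad (\partial_t^2-\Delta+4)\psi=-\sigma\eta_t.$$

Introduce the operators

$$D=-\Delta+4,\qquad L_1=\nabla^*\nabla+2,\qquad L_2k=\nabla^*\nabla k-2k+2(\operatorname{tr}k)\gamma.$$

The exact equations take the form

$$\begin{aligned}
\psi_{tt}+c^2D\psi+(1-c^2)a_t&=\mathcal N_\psi, & a_{tt}+Da+\sigma\eta&=\mathcal N_a,\\
y_{tt}+y_t+L_1y&=\mathcal N_y, & k_{tt}+L_2k+2\nabla_{(i}y_{j)}&=\mathcal N_k,
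\end{aligned}\tag{5}$$

and the spatial part of (4) reads

$$\operatorname{div}k-\tfrac12d\operatorname{tr}k=y_t+y+\mathcal N_0.\tag{6}$$

For $f=\psi,a,y,k$ we have $\mathcal N_f=H^{\mu\nu}\partial_\mu\partial_\nu f+Q$. The symmetric tensor $H$ and the terms $Q,\mathcal N_0$ are smooth functions of $\partial^{\le1}u$. At $u=0$, $H$ vanishes to first order and $Q,\mathcal N_0$ to second order. All are built covariantly from $u$, $\bar g$ and $dt$, so $\partial$ and $\Omega$ act on them by the chain rule.

The first two equations in (5) are diagonalized by $\eta$ and $\zeta=a_t-\psi$:

$$\eta_{tt}+(-c^2\Delta+1+3c^2)\eta=\partial_t\mathcal N_\psi+c^2\mathcal N_a,\qquad \zeta_{tt}+D\zeta=\partial_t\mathcal N_a-c^{-2}\mathcal N_\psi.\tag{7}$$

The right sides equal $H^{\mu\nu}\partial_\mu\partial_\nu\eta$ and $H^{\mu\nu}\partial_\mu\partial_\nu\zeta$, with the $H$ of $\psi$ and of $a$ respectively, plus terms at least quadratic in $\partial^{\le2}u$. The original unknowns are recovered from

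$$\begin{aligned}
(D-1)\psi&=\zeta-c^{-2}(\eta_t-\mathcal N_\psi), & \psi_t&=\eta-a,\\
(D-1)a&=-\zeta_t-c^{-2}\eta+\mathcal N_a, & a_t&=\zeta+\psi.
\end{aligned}\tag{8}$$

## III. The wormhole with $dp/d\rho<0$

Let $\Phi$ solve $\Phi_{tt}+(-c^2\Delta+1+3c^2)\Phi=0$, and put

$$h=-2\Phi\,(dt^2+\gamma),\qquad \psi=-\Phi_t.$$

Then $a=-\Phi$ and $y=k=0$, so the linear parts of (5) hold. To first order $V_0=4\Phi_t$ and $V_i=0$, so (4) holds too. This is therefore a solution of the linearized Eqs. (2). It is the open version of the density mode of Ref. [8].

The spectrum of $-\Delta$ is $[1,\infty)$. For $c^2<0$, take $\Phi_0\ne0$ with spectral support in $[\lambda,\lambda+1]$, where $\lambda$ is large, and set

$$\Phi=\exp\Big(t\sqrt{|c^2|(-\Delta+3)-1}\Big)\Phi_0.$$

This solution lies in every Sobolev space, and its growth rate tends to infinity with $\lambda$. The gauge-invariant quantity $\eta=c^2(-\Delta+3)\Phi$ grows at the same rate. This proves the last statement of the theorem. In particular, (1) is unstable if $p=-\rho/3$ is taken as its equation of state.

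From now on $c^2>0$.

## IV. Linear waves on the wormhole

We work on $[0,T]$ with $T\ge1$, and no constant depends on $T$. Define

$$\|f\|_{\mathcal E}=\|f\|_{L^\infty_tL^2_x},\qquad \|f\|_{\mathcal L^q_\pm}=\|\langle\chi\rangle^{\pm4}f\|_{L^q_tL^2_x}.$$

Note that $\mathcal E\cap\mathcal L^2_-\subset\mathcal L^4_-$.

### A. Dispersive estimates

We use the Plancherel theorem for traceless symmetric tensors of rank $s\le2$ on $\mathbb H^3$ [17,18]. For a point $\mathbf n$ of the sphere at infinity, put

$$z=(\cosh\chi-\mathbf n\cdot\mathbf e\,\sinh\chi)^{-1},$$

where $\mathbf e$ is the direction of $x$ seen from $o$. This is the height in the half-space model with $\mathbf n$ at infinity. In the orthonormal frame of that model, split $f$ into components $f_\nu$ of helicity $\nu=-s,\dots,s$ about the vertical, and set $\hat f_\nu(\lambda,\mathbf n)=\int z^{1-i\lambda}f_\nu\,dx$. The theorem states that

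$$\|f\|^2=\sum_\nu C_{s\nu}\int_{\mathbb R}\int_{S^2}|\hat f_\nu|^2\,(\lambda^2+\nu^2)\,d\mathbf n\,d\lambda,\qquad C_{s\nu}>0,\tag{9}$$

and that $\nabla^*\nabla$ acts as multiplication by $\lambda^2+1+s(s+1)-\nu^2$. The transverse traceless tensors of rank two are those having only $\nu=\pm2$.

Let $\Pi$ be the orthogonal projection onto these tensors. It commutes with $L_2$ and with rotations. On its range $L_2$ acts as $\lambda^2+1$, and on all symmetric tensors $L_2\ge1$.

We also need elliptic estimates. Let $\mathcal K\xi=\nabla_{(i}\xi_{j)}-\frac13(\operatorname{div}\xi)\gamma_{ij}$, so that

$$-\operatorname{div}\mathcal K=\tfrac12L_1-\tfrac16d\operatorname{div}.$$

Each operator $\mathcal A$ among $D$, $D-1$, $L_1$, $L_2$ and $-\operatorname{div}\mathcal K$ is elliptic and coercive on $H^1$. Hence

$$\|\langle\chi\rangle^b\nabla^{\le j+2}f\|\lesssim\|\langle\chi\rangle^b\nabla^{\le j}\mathcal Af\|,\qquad b=0,\pm4.\tag{10}$$

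The weighted cases follow by conjugating with $(R^2+\chi^2)^{b/2}$, which changes $\mathcal A$ by $O(1/R)$.

**Estimate 1.** *There is a fixed integer $q$ such that, for $\alpha\in\{0,\frac12,1\}$,*

$$\|\langle\chi\rangle^{-4}L^{-\alpha}e^{it\sqrt L}Sf\|\lesssim\langle t\rangle^{-\beta}\|\langle\chi\rangle^4\nabla^{\le q}f\|$$

*in each of the following cases:*

- *$L$ is one of the two scalar operators in (7), $S=1$ and $\beta=3/2$;*
- *$L=L_2$, $S=(L_2-1)\Pi$ and $\beta=3/2$;*
- *$L=L_2$, $S=\Pi$ and $\beta=1/2$.*

*Proof.* The average of $z$ over $\mathbf n$, or over $\mathbf e$, is $\chi/\sinh\chi$. Also $|\log z|\le\chi$. Schur's test on each sphere and the Cauchy-Schwarz inequality in $\chi$ give, for $j\le2$ and all $\lambda$,

$$\|\partial_\lambda^j\hat f_\nu(\lambda,\cdot)\|_{L^2(S^2)}\lesssim\int_0^\infty\chi^{j+1}\sinh\chi\,\|f(\chi,\cdot)\|_{L^2(d\mathbf e)}\,d\chi\lesssim\|\langle\chi\rangle^4f\|.$$

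Applying this to powers of $L$ acting on $f$ gains any fixed power of $\langle\lambda\rangle^{-1}$.

By (9), the pairing of $L^{-\alpha}e^{it\sqrt L}Sf$ with a test tensor $f'$ is a sum of integrals $\int e^{it\omega}J(\lambda)\,d\lambda$. Here $\omega=(v^2\lambda^2+m_0^2)^{1/2}$ with $v,m_0>0$. The amplitude $J$ and two of its derivatives are bounded by any fixed negative power of $\langle\lambda\rangle$ times $\|\langle\chi\rangle^4\nabla^{\le q}f\|\,\|\langle\chi\rangle^4f'\|$, if $q$ is large enough.

Since $\omega''\gtrsim\langle\lambda\rangle^{-3}$, van der Corput's lemma on unit intervals gives the factor $t^{-1/2}$. In the first two cases $J$ contains the factor $\lambda^2$. As $\omega'=v^2\lambda/\omega$, we may first integrate by parts once and gain a further $t^{-1}$. ∎

**Estimate 2.** *Let $f_{tt}+Lf=F$ with a scalar $L$ as above, or let $\Pi(f_{tt}+L_2f)=\Pi F$. Put $d_0=\|\langle\chi\rangle^4\nabla^{\le q}(f,f_t)(0)\|$. After enlarging $q$, we have respectively*

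$$\|f\|_{\mathcal E\cap\mathcal L^2_-}\lesssim d_0+\|\nabla^{\le q}F\|_{\mathcal L^2_+},\qquad \|(L_2-1)\Pi f\|_{\mathcal L^2_-}\lesssim d_0+\|\nabla^{\le q}F\|_{\mathcal L^2_+}.\tag{11}$$

*In the tensor case, if $F=F_1+(L_2-1)F_2$, then also*

$$\|\Pi f\|_{\mathcal E\cap\mathcal L^4_-}\lesssim d_0+\|\nabla^{\le q}F_1\|_{\mathcal L^{4/3}_+}+\|\nabla^{\le q}F_2\|_{\mathcal L^2_+}.\tag{12}$$

*Proof.* Use Duhamel's formula and Estimate 1. Convolution with $\langle t\rangle^{-3/2}$ maps $L^2$ into $L^2\cap L^4$. Convolution with $\langle t\rangle^{-1/2}$ maps $L^{4/3}$ into $L^4$, by the Hardy-Littlewood-Sobolev inequality. This gives the local norms.

For the $\mathcal E$ norm, expand $\|\int_0^te^{\pm is\sqrt L}L^{-1/2}SF\,ds\|^2$ as a double time integral. Apply Estimate 1 with $\alpha=1$ and the same convolution bounds. The homogeneous part is controlled by Estimate 1 and conservation of energy. ∎

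### B. Estimates without loss of derivatives

Let $\Lambda=(1-\sum\Omega^2)^{1/2}$. It acts on each sphere $S_\chi$ about $o$, and commutes with $\partial$, $\Pi$ and radial weights. We write $Y_\ell$ for the part of $Y$ with total angular momentum $\ell$, on which $\Lambda=\Lambda_\ell=(1+\ell(\ell+1))^{1/2}$.

In the next two estimates $Y$ is smooth and compactly supported in space. We assume $|\partial^{\le1}H|\le\delta_0e^{-\chi}$ with $\delta_0$ small.

**Estimate 3.** *Let $L$ be $L_2$ or a scalar operator from (7), and let $Y_{tt}+LY-H^{\mu\nu}\partial_\mu\partial_\nu Y=F$. For each $0<\theta\le1/2$,*

$$\|\partial^{\le1}Y\|_{\mathcal E\cap\mathcal L^2_-}\lesssim\|\partial^{\le1}Y(0)\|+\|F\|_{\mathcal L^2_+}+\|\Lambda^\theta Y\|_{\mathcal L^2_-}.\tag{13}$$

*Proof.* Put $w=\langle\chi\rangle^{-8}$, $m=\int_0^\chi w$ and $U=m\,\partial_\chi$. We pair the equation with $Y_t$, with $\mathcal MY=\nabla_UY+\frac12(\operatorname{div}U)Y$, and with $wY$.

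In each pairing, one integration by parts turns the $H$ term into boundary terms $O(\delta_0)\|\partial^{\le1}Y\|^2_{\mathcal E}$ and bulk terms $O(\delta_0)\|\partial^{\le1}Y\|^2_{\mathcal L^2_-}$. The source contributes at most $C\|F\|_{\mathcal L^2_+}\|\partial^{\le1}Y\|_{\mathcal L^2_-}$. Since $L$ is coercive, the first pairing bounds $\|\partial^{\le1}Y\|_{\mathcal E}^2$ by these terms and the data.

The operator $\mathcal M$ is skew-adjoint. So in the second pairing $Y_{tt}$ gives a total time derivative, and the constant part of $L$ drops out. What remains is a positive multiple of

$$\langle\nabla^*\nabla Y,\mathcal MY\rangle=\int\Big(\nabla_iU_j\langle\nabla^iY,\nabla^jY\rangle+U^j\langle\nabla^iY,[\nabla_i,\nabla_j]Y\rangle-\tfrac14(\Delta\operatorname{div}U)|Y|^2\Big).$$

Use frames parallel along the rays from $o$. For orthonormal vectors $e_a$ tangent to $S_\chi$ we have $\nabla_a=d_a+\tau J_a$. Here $d_a$ differentiates components, $\tau=\tanh(\chi/2)$, and $J_a$ generates rotations in the plane of $\partial_\chi$ and $e_a$. The curvature in that plane is $-J_a$, and $\tau\coth\chi-1=-\tau'$. Hence the integrand equals

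$$w|\partial_\chi Y|^2+m\sum_a\big\langle d_aY+\tau J_aY,\ \coth\chi\,d_aY-\tau'J_aY\big\rangle-\tfrac14(\Delta\operatorname{div}U)|Y|^2.$$

Both $\tau'$ and $\Delta\operatorname{div}U$ are $O(w)$, while $m\coth\chi$ lies between two positive constants. Write $d_TY=(d_aY)_a$. The integrand therefore controls $w|\partial_\chi Y|^2+|d_TY|^2$, up to $O(w)|Y|^2$ and a bounded radial multiple of $\sum_a\langle d_aY,J_aY\rangle$.

This last form is rotation invariant, so its integral over $S_\chi$ splits into a sum over $\ell$. For $\chi\ge1$, in $L^2(S_\chi)$ norms, $\|d_TY_\ell\|\lesssim\Lambda_\ell e^{-\chi}\|Y_\ell\|$. Thus, for any $\delta>0$,

$$\begin{aligned}
\|d_TY_\ell\|\,\|Y_\ell\|&\le\delta\|d_TY_\ell\|^2+C_\delta\min(1,\Lambda_\ell e^{-\chi})\|Y_\ell\|^2\\
&\le\delta\|d_TY_\ell\|^2+C_{\delta,\theta}\,w\,\Lambda_\ell^{2\theta}\|Y_\ell\|^2.
\end{aligned}$$

For $\chi\le1$ the final bound follows from Cauchy's inequality alone. We absorb the first term and obtain the bound for $\|\nabla Y\|_{\mathcal L^2_-}$.

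The pairing with $wY$ then bounds $\|Y_t\|_{\mathcal L^2_-}$. Adding the three estimates with suitable constants and absorbing the $\delta_0$ terms proves (13). ∎

**Estimate 4.** *If $Y_{tt}+Y_t+L_1Y-H^{\mu\nu}\partial_\mu\partial_\nu Y=F$, then*

$$\|\partial^{\le1}Y\|_{\mathcal L^\infty_+\cap\mathcal L^2_+}\lesssim\|\langle\chi\rangle^4\partial^{\le1}Y(0)\|+\|F\|_{\mathcal L^2_+}.\tag{14}$$

*Proof.* Pair the equation with $(R^2+\chi^2)^4(Y_t+Y/4)$. Apart from the weight, the energy density and the dissipation are

$$\tfrac12|Y_t|^2+\tfrac12|\nabla Y|^2+\tfrac98|Y|^2+\tfrac14\langle Y,Y_t\rangle,\qquad \tfrac34|Y_t|^2+\tfrac14|\nabla Y|^2+\tfrac12|Y|^2.$$

Both are positive definite. Derivatives of the weight and the $H$ terms give relative errors $O(1/R)$ and $O(\delta_0)$, which are absorbed. ∎

## V. Nonlinear stability

Fix a large integer $K$, and put $N=K+10$, $M=N+K$ and $n=M+2$. Define

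$$|f|_i=\sum_{|I|\le N,\ j+|I|\le i}|\partial^j\Omega^If|,\qquad \Theta=\partial_t^2+1.$$

The operator $\Theta$ removes the slowly decaying oscillation of frequency one. Our bootstrap quantity is

$$X=X(T)=\big\||u|_M\big\|_{\mathcal E\cap\mathcal L^4_-}+\big\||\Theta u|_{M-2}\big\|_{\mathcal L^2_-}.$$

We shall prove that, whenever $X$ is below a small fixed constant,

$$X\lesssim\varepsilon+X^2.\tag{15}$$

The equations express time derivatives at $t=0$ through the data, so all initial norms of $u$ below are $O(\varepsilon)$.

### A. The nonlinear terms

In the radially parallel frames, $\Omega$ is the ordinary rotation field plus a constant matrix. Apply Sobolev's inequality on the sphere and on unit radial intervals, whose volume element is $\sinh^2\chi$. For $\chi\le1$ use the usual Sobolev inequality. This gives

$$\sup_x e^{\chi}\langle\chi\rangle^{-b}|f|_{N-3}\lesssim\big\|\langle\chi\rangle^{-b}|f|_N\big\|,\qquad b=0,4.\tag{16}$$

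In particular $|u|_{N-3}\lesssim Xe^{-\chi}$, so $H$ satisfies the hypothesis of Sec. IV B.

Consider a product of at least two factors $\partial^j\Omega^Iu$ with $|I|\le N$. Suppose each factor has total order at most $M$, and all but one have order at most $M/2+2=N-3$. By (16), a lower factor supplies the decay $e^{-\chi}$. Using $L^4_t\cdot L^4_t\subset L^2_t$, we get

$$\|e^{\chi/2}\cdot\text{product}\|_{\mathcal L^2_+\cap\mathcal L^\infty_+}\lesssim X^2.\tag{17}$$

By the chain rule, (17) applies to $|Q|_{M-2}$ whenever $Q(\partial^{\le2}u)$ vanishes to second order.

For (12) we need a normal form. For any $f$ and $f'$, direct differentiation gives

$$\Theta(ff')=2f_tf'_t-ff'+E_1,\qquad \Theta(f_tf'_t)=2ff'-f_tf'_t+E_2,$$

where

$$E_1=f'\Theta f+f\Theta f',\qquad E_2=f'_t\Theta f_t+f_t\Theta f'_t+2\,\Theta f\,\Theta f'-2E_1.$$

Consequently

$$ff'=\tfrac13\Theta\big(ff'+2f_tf'_t\big)-\tfrac13(E_1+2E_2).\tag{18}$$

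Apply (18) to the quadratic part of $\mathcal N_k$, whose coefficients are parallel. Every term of $E_1$ and $E_2$ has a factor containing $\Theta u$, so it lies in $L^2_t\cdot L^4_t\subset L^{4/3}_t$. The cubic remainder of $\mathcal N_k$ lies in $L^{4/3}_t$ as well. With (16) we obtain $\mathcal N_k=G_1+\Theta G_2$, where

$$\big\|e^{\chi/2}|G_1|_{M-5}\big\|_{\mathcal L^{4/3}_+}+\big\|e^{\chi/2}|G_2|_{M-5}\big\|_{\mathcal L^2_+\cap\mathcal L^\infty_+}\lesssim X^2.\tag{19}$$

The spare factor $e^{\chi/2}$ pays for half an angular derivative. Indeed $|\Omega F|\lesssim e^\chi|\nabla^{\le1}F|$, so on each sphere

$$\|\Lambda^{1/2}F\|^2_{S_\chi}\le\|F\|_{S_\chi}\|\Lambda F\|_{S_\chi}\lesssim e^\chi\|\nabla^{\le1}F\|^2_{S_\chi}.\tag{20}$$

### B. Low derivatives

We claim that, for $|I|\le N$,

$$\|\partial^{\le2}\Lambda^{1/2}\Omega^Iu\|_{\mathcal E\cap\mathcal L^4_-}+\|\Theta\Lambda^{1/2}\Omega^Iu\|_{\mathcal L^2_-}\lesssim\varepsilon+X^2.\tag{21}$$

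Apply $\Lambda^{1/2}\Omega^I$ to (5)–(8), treating all nonlinear terms as sources. We omit this operator from the notation. Derivatives are estimated by commuting with $\partial_t$ and with the relevant elliptic operator, and then using (10).

The four steps below use a fixed number of derivatives $\partial$, independent of $N$. We choose $K$ to exceed this number by at least five. Then (17), (19) and (20) bound every source by $X^2$. In these steps, "bounded" means bounded by $C(\varepsilon+X^2)$.

1. Estimate 4 with $H=0$ bounds $y$ and the required derivatives of $y$ in $\mathcal L^\infty_+\cap\mathcal L^2_+$.

2. The trace of $k$ obeys $(\partial_t^2+D)\operatorname{tr}k=-2\operatorname{div}y+\operatorname{tr}\mathcal N_k$. Apply (11) to this equation and to (7). This bounds $\operatorname{tr}k$, $\eta$, $\zeta$ and their required derivatives in $\mathcal E\cap\mathcal L^2_-$. By (8) and (10), the same holds for $\partial^{\le2}(\psi,a)$.

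3. Use York's decomposition $k=\Pi k+\frac13(\operatorname{tr}k)\gamma+\mathcal K\xi$, which exists because $\operatorname{div}\mathcal K$ is invertible. The gauge condition (6) gives
$$\operatorname{div}\mathcal K\xi=y_t+y+\tfrac16d\operatorname{tr}k+\mathcal N_0.$$
By (10) and the first two steps, $\partial^{\le2}(k-\Pi k)$ is bounded in $\mathcal E\cap\mathcal L^2_-$.

4. Since $\Pi\nabla_{(i}y_{j)}=0$, we have $(\partial_t^2+L_2)\Pi k=\Pi\mathcal N_k$. Hence
$$\Theta\Pi k=-(L_2-1)\Pi k+\Pi\mathcal N_k,$$
which is bounded in $\mathcal L^2_-$ by (11) and (17). Moreover,
$$(\partial_t^2+L_2)\Pi(k-G_2)=\Pi\big(G_1-(L_2-1)G_2\big).$$
So (12) and (19) bound $\partial^{\le2}\Pi(k-G_2)$ in $\mathcal E\cap\mathcal L^4_-$. The same bound for $\partial^{\le2}\Pi G_2$ follows from (19), because $\Pi$ is bounded on the unweighted Sobolev spaces.

Together these steps prove (21).

Step 3 is where the damping in the gauge is needed. The helicity-one part of $k$ has its own threshold at frequency two, which could resonate with the square of a frequency-one wave. Equation (6) expresses that part through the damped field $y$, so no such threshold enters the estimates.

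### C. High derivatives

Throughout this subsection $|I|\le N$. We now keep the $H$ terms on the left of (5) and (7).

First apply Estimate 4 to $\partial_t^j\Omega^Iy$ with $j+|I|\le M-1$. In the commutator with $H^{\mu\nu}\partial_\mu\partial_\nu$, at least one derivative falls on $H$. No factor therefore has order above $M$, and (17) applies. Thus

$$\|\partial^{\le1}\partial_t^j\Omega^Iy\|_{\mathcal L^\infty_+\cap\mathcal L^2_+}\lesssim\varepsilon+X^2.\tag{22}$$

Next apply Estimate 3, with $\theta=1/(2M)$, to the fields

$$Y=\partial_t^j\Omega^I\Theta k\quad(j+|I|\le M-3),\qquad Y=\partial_t^j\Omega^I\Theta(\eta,\zeta)\quad(j+|I|\le M-4).$$

Their nonlinear sources are again bounded by (17). The linear source containing $\nabla y$ is bounded by (22).

It remains to estimate the last term of (13). Put $f=\Omega^I\Theta u$ and $i_0=M-2-|I|$. Each $Y$ is a combination of derivatives $\partial^if$ with $i<i_0$. The interpolation inequality on unit cells of $[0,T]\times\mathbb H^3$ gives, for $0<\epsilon\le1$,

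$$\|\partial^if_\ell\|_{\mathcal L^2_-}\lesssim\epsilon^{\,i_0-i}\|\partial^{\le i_0}f_\ell\|_{\mathcal L^2_-}+\epsilon^{-i}\|f_\ell\|_{\mathcal L^2_-}.$$

Choose $\epsilon=\delta\Lambda_\ell^{-\theta}$, multiply by $\Lambda_\ell^\theta$, and sum the squares over $\ell$. Since $\theta(i+1)\le1/2$, Eq. (21) yields

$$\|\Lambda^\theta Y\|_{\mathcal L^2_-}\le C\delta X+C_\delta\|\Lambda^{1/2}f\|_{\mathcal L^2_-}\le C\delta X+C_\delta(\varepsilon+X^2).$$

Denote by $\mathcal B$ any bound of this last form. Combining (13), (22), (8) and (10), we get

$$\|\partial^{\le1}\partial_t^j\Omega^I\Theta u\|_{\mathcal E\cap\mathcal L^2_-}\le\mathcal B\qquad(j+|I|\le M-3).$$

By (5) and (10), two spatial derivatives can be exchanged for two time derivatives. The cost consists of lower-order terms and nonlinear terms bounded by (17). Induction on the number of spatial derivatives therefore gives

$$\big\||\Theta u|_{M-2}\big\|_{\mathcal E\cap\mathcal L^2_-}\le\mathcal B.\tag{23}$$

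Finally we bound $|u|_M$ in $\mathcal E\cap\mathcal L^4_-$, by induction on the number of derivatives $\partial$. Up to two derivatives are covered by (21). If a higher derivative contains $\partial_t^2$, write $\partial_t^2=\Theta-1$ and use (23) with the induction hypothesis. Otherwise it contains two spatial derivatives, which we first exchange for $\partial_t^2$ as above.

Thus $X\le C\delta X+C_\delta(\varepsilon+X^2)$. Fixing $\delta$ small proves (15).

For small $\varepsilon$, the local energy estimates give a solution on $[0,1]$ with $X(1)\lesssim\varepsilon$. The function $X(T)$ is continuous, because the perturbation is smooth and compactly supported on each slice. By (15) it remains $O(\varepsilon)$ as long as the solution exists. This controls the Sobolev norms in the continuation criterion, so the solution is global.

The first two statements in (3) follow from (16). The third follows because $\sup_x|\partial^{\le2}u|$ is Lipschitz in $t$ and belongs to $L^4_t$.

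### D. Geometry of the perturbed wormhole

By (3), $\mu=1+O(\varepsilon)$. Hence $\rho=-3+O(\varepsilon)$ and $p=1+O(\varepsilon)$ everywhere.

The Jacobi operator of the throat of (1) is $-\Delta_\Sigma+2$, which is invertible on the Hölder spaces of the hyperbolic plane. By (16), the metric of each slice is $O(\varepsilon)$-close to $\gamma$ in $C^3$. The implicit function theorem gives a minimal graph over $l=0$, of size $O(\varepsilon)$, whose Jacobi operator is still at least $1$.

Every curve with $|dx/dt|_\gamma\le1/2$ is timelike. Observers can therefore cross this throat in either direction at any time.

To prove completeness, parametrize a causal geodesic by $t$. Let $E$ be the derivative of $t$ with respect to an affine parameter, taken to be proper time in the timelike case. By (3),

$$|\nabla_{\dot x}\dot x|+\Big|\frac{d}{dt}\log E\Big|\lesssim\varepsilon e^{-\chi}.$$

Whenever $|\dot x|\le1/2$, the geodesic is timelike and $E\le2$. On an interval where $|\dot x|\ge1/2$, the identity $\nabla^2\cosh\chi=\gamma\cosh\chi$ gives

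$$\frac{d^2}{dt^2}\cosh\chi\ge\tfrac14\cosh\chi-C\varepsilon\ge\tfrac18\cosh\chi.$$

On that interval, therefore, $\cosh\chi\ge\cosh\big((t-t_0)/\sqrt8\big)$ for some $t_0$. So $\int e^{-\chi}dt$ is bounded independently of the length of the interval, and $E$ changes there by at most a factor $e^{C\varepsilon}$.

It follows that $E$ is bounded along the whole geodesic, and the affine parameter tends to infinity with $t$. This completes the proof of the theorem.

## VI. Conclusions

Reference [3] established that pseudo-spherical wormholes with isotropic pressure exist as static, symmetric solutions. We have shown that one of them attracts all sufficiently small, compactly supported irrotational perturbations when $dp/d\rho>0$. This includes the whole causal range $0<dp/d\rho\le1$. It yields an infinite-dimensional family of dynamical wormholes without symmetry, all traversable forever and all with $\rho<0<p$. For $dp/d\rho<0$ the linearized problem is ill posed.

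The matter remains exotic, since $\rho+p<0$. We have not treated vorticity or the borderline value $dp/d\rho=0$. As in Refs. [2,3], the throat is the full hyperbolic plane, so the spatial slices are copies of $\mathbb H^3$ and are simply connected. A compact quotient of the throat has no rotational Killing fields and traps null geodesics in a compact region. Our proof does not cover that case.
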